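\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\allowdisplaybreaks

\title{A linear lower bound for the sum of the reciprocals of the moduli in a distinct covering system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\parbox{6in}{\textbf{Abstract:}
In 2024, M.~Filaseta and A.~Kalogirou proved that the reciprocals of the moduli of a finite distinct covering system with minimum modulus greater than $4$ add up to at least $1+\exp(-3.363054\cdot 10^{21})$. We raise this bound to $1+1/400$ and give an example with sum less than $1+1/20$. For an arbitrary finite distinct covering system we obtain the bound $1+\Delta/100$, where $\Delta$ is the density left uncovered by the moduli of the form $2^a3^b$. The linear dependence on $\Delta$ is best possible.
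}}

\vskip 20pt
\section{Introduction}

We first fix our terminology.

\begin{definition}
A \textit{covering system} is a finite set of congruence classes $a \pmod m$ whose union is $\mathbb Z$. It is \textit{distinct} if no modulus occurs twice. For a finite collection $\cA$ of congruence classes, $\Sigma(\cA)$ is the sum of the reciprocals of the moduli. A positive integer is \textit{$y$-smooth} if it has no prime factor greater than $y$. For a covering system $\cC$, we write $\cC_y$ for the set of its classes with $y$-smooth modulus, and $\Delta=\Delta(\cC)$ for the density of the integers not covered by $\cC_3$.
\end{definition}

Every covering system has $\Sigma(\cC)\ge 1$, and distinct covering systems with minimum modulus $2$, $3$ or $4$ can have $\Sigma(\cC)$ arbitrarily close to $1$. A question of H.~Davenport, recorded by P.~Erd{\H o}s in 1952, asks whether a larger minimum modulus forces a gap. In 1973, Erd{\H o}s and J.~Selfridge predicted that a minimum modulus greater than $4$ does so (see \cite{fk} for this history). M.~Filaseta, K.~Ford, S.~Konyagin, C.~Pomerance and G.~Yu \cite{ffkpy} bounded the minimum modulus in terms of $\Sigma(\cC)$ in 2007, and B.~Hough \cite{hough} bounded it absolutely in 2015. The prediction itself was confirmed by Filaseta and A.~Kalogirou \cite{fk}, with the bound
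\[
\Sigma(\cC)\ge 1+\exp\big(\!-3.363054\cdot 10^{21}\big).
\]
The only improvement known to us concerns the special case in which the minimum modulus is a prime $\ge 11$. There, Filaseta, Kalogirou and J.~Klein \cite{fkk} obtained $1+10^{-33}$ (quoted in \cite{dlly} as $1+10^{-28}$). We prove the following.

\begin{theorem}\label{thmone}
If $\cC$ is a distinct covering system with minimum modulus greater than $4$, then
\[
\Sigma(\cC)\ge 1+\frac1{400}.
\]
\end{theorem}

Filaseta and Kalogirou observed that the quantity responsible for the gap is $\Delta$. For $0<\Delta<1/12$, and with no condition on the minimum modulus, they showed that
\[
\Sigma(\cC)\ge 1+\exp\big(\!-(5.846\cdot10^{20}-1.242\cdot10^{19}\log\Delta)/\Delta\big).
\]
The gap is in fact at least proportional to $\Delta$.

\begin{theorem}\label{thmtwo}
Every distinct covering system $\cC$ satisfies
\[
\Sigma(\cC)\ge 1+\frac{\Delta}{100}
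\qquad\text{and}\qquad
\Sigma(\cC)\ge 1+\frac{\Sigma(\cC\setminus\cC_3)}{101}.
\]
\end{theorem}

Thus, if $\Sigma(\cC)\le1+\varepsilon$, then the moduli with a prime factor $\ge5$ contribute at most $101\varepsilon$ to the sum. Our last result shows that the constants $1/400$ and $1/100$ are within a factor of $20$ of the best possible ones, which we do not determine.

\begin{theorem}\label{thmthree}
For each integer $k\ge2$, there is a distinct covering system with $\Delta=2^{-k}$ and $\Sigma(\cC)<1+\Delta/5$. There is also a distinct covering system with minimum modulus $6$ and $\Sigma(\cC)<1+1/20$.
\end{theorem}

The bounds in \cite{fk,fkk} come from finding a single pair of intersecting classes with bounded moduli. We instead bound from below the whole reciprocal sum needed to cover a given set. Like those papers, we use the distortion method of P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe and M.~Tiba \cite{bbmst}. We combine it with a comparison inequality of X.~Dai, H.~Li, J.~Li and S.~Yi \cite{dlly}; a convexity argument of this kind was found independently by Balister and T.~Walker Mackay \cite{bw}. The main new ingredient is Lemma~\ref{truncation}, together with the way it is used inside the distortion method. That lemma extends an argument of E.~Lewis \cite{lewis} that was also central to \cite{fk}.

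\section{Preliminaries}\label{prelim}

The letters $p$ and $q$ denote primes, $\omega(n)$ is the number of distinct prime factors of $n$, and $y_+=\max\{y,0\}$. The mean value of a periodic function $F$ on $\mathbb Z$ is written $\langle F\rangle$. Throughout, we take
\[
\delta=\frac1{16},\qquad \nu=\frac1{1-\delta}=\frac{16}{15},\qquad
t_q=\delta(q-1),\qquad w_q=\frac{\nu}{q-1}.
\]

Let $\cC$ be a distinct covering system. Let $U$ be the set of integers not covered by $\cC_7$, and let $u$ be its density. Choose a common multiple $L=\prod_{p\le r}p^{\gamma_p}$ of the moduli, with $r\ge11$ and every $\gamma_p\ge1$. By the Chinese Remainder Theorem, a residue $x$ modulo $L$ is determined by its residue $x_0$ modulo the $7$-smooth part of $L$ and its residues $x_q$ modulo $q^{\gamma_q}$ for $11\le q\le r$. Membership in $U$ depends only on $x_0$.

Following \cite{bbmst}, we choose $x$ at random, one coordinate at a time. The coordinate $x_0$ is uniform. Suppose the coordinates before $x_q$ have been chosen. Let $B_q$ be the set of values of $x_q$ that would put $x$ in a class of $\cC$ whose modulus has largest prime factor $q$, and set $\alpha_q=|B_q|/q^{\gamma_q}$. If $\alpha_q\le\delta$, we choose $x_q$ uniformly outside $B_q$. Otherwise, each value outside $B_q$ receives probability $\nu/q^{\gamma_q}$, and the remaining probability $\nu(\alpha_q-\delta)$ is spread evenly over $B_q$. In both cases, each value has conditional probability at most $\nu/q^{\gamma_q}$, and $B_q$ has conditional probability $\nu(\alpha_q-\delta)_+$. Since $\cC$ is a covering system, $x_0\in U$ implies that $x_q\in B_q$ for some $q$. Hence
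\begin{equation}\label{distortion}
u\le\sum_{11\le q\le r}\nu\,\EE\big[\one_U(x_0)\,(\alpha_q-\delta)_+\big].
\end{equation}

The comparison inequality we need is a special case of one in \cite[Section~2.2]{dlly}. It extends a theorem of C.~A.~Rogers \cite[p.~242]{hr}. We include the short proof.

\begin{lemma}\label{comparison}
Let $K$ be a positive integer and $1\le c\le2$. Let $x$ be a random residue modulo $K$. Suppose that, whenever $e\ge1$ and $p^e\mid K$, each class modulo $p^e$ contains $x$ with probability at most $c/p^e$, conditionally on the coordinates of $x$ at the primes less than $p$. Let $Z=\prod_{p\mid K}p^{V_p}$, where the $V_p$ are independent non-negative integers with $\PP(V_p\ge e)=c/p^e$ for $e\ge1$. Then, for every $t\ge0$ and every finite list of classes $a_i \pmod{n_i}$ with $n_i\mid K$, repetitions allowed,
\[
\EE\big(\#\{i: x\equiv a_i \ (\mathrm{mod}\ n_i)\}-t\big)_+\le \EE\big(\#\{i:n_i\mid Z\}-t\big)_+.
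\]
\end{lemma}

\begin{proof}
The numbers $\beta_i=(i-t)_+-(i-1-t)_+$ are non-negative and non-decreasing. So any events $A_1,\dots,A_k$ satisfy $(\sum_i\one_{A_i}-t)_+\le\sum_i\beta_i\one_{A_i}$, with equality if $A_1\supseteq\dots\supseteq A_k$. It follows that $\EE(\sum_i\one_{A_i}-t)_+$ does not decrease if the events are replaced by nested events whose respective probabilities are at least as large.

Take $Z$ independent of $x$. The condition $x\equiv a_i\pmod{n_i}$ consists of one condition $x\equiv a_i\pmod{p^{e_i}}$ for each $p\mid K$, where $e_i\ge 0$ is the exponent of $p$ in $n_i$. We replace these by the nested conditions $V_p\ge e_i$, one prime at a time, in decreasing order of $p$. At the step for $p$, fix the coordinates of $x$ at the smaller primes and the exponents of $Z$ at the larger primes. Applying the first paragraph to those $i$ whose conditions at all these other primes hold, we see that the expectation does not decrease.
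\end{proof}

For a prime $q\ge11$, let $\cN_q$ be the set of positive integers all of whose prime factors lie in $[11,q)$. Let $Z_q\in\cN_q$ be the random integer of Lemma~\ref{comparison} formed from these primes with $c=\nu$. Then
\begin{equation}\label{divprob}
\PP(n\mid Z_q)=\frac{\nu^{\omega(n)}}{n}\qquad\text{for } n\in\cN_q.
\end{equation}
We write $\PP_n$ and $\EE_n$ for probability and expectation conditional on $n$ dividing $Z_q$.

\section{Proofs of Theorems~\ref{thmone} and \ref{thmtwo}}

We state three lemmas and deduce the two theorems from them. The lemmas are proved in Sections~\ref{sectrunc}, \ref{secsmall} and \ref{secerror}.

Let $s_1<s_2<\cdots$ be the $y$-smooth numbers, and set $\Lambda_y=\sum_i1/s_i$. Thus $\Lambda_3=3$ and $\Lambda_7=35/8$. Let $H_y$ be the function on $[0,\infty)$ that equals $\sum_{i\le k}1/s_i$ at each integer $k\ge0$ and is linear between consecutive integers. Equivalently,
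\begin{equation}\label{Hmax}
H_y(b)=\max\bigg\{\sum_{s}\frac{\theta(s)}{s}\ :\ 0\le\theta(s)\le1,\ \sum_s\theta(s)\le b\bigg\},
\end{equation}
where $s$ runs over the $y$-smooth numbers. We abbreviate $H_7$ to $H$.

\begin{lemma}\label{truncation}
Consider finitely many congruence classes with distinct $y$-smooth moduli, and let $F(x)$ be the number of them that contain $x$. Then
\[
\langle\min\{F,b\}\rangle\ge\frac{H_y(b)}{\Lambda_y}\,\langle F\rangle\qquad\text{for all } b\ge0.
\]
\end{lemma}

The case $b=1$ is in essence the inequality that Lewis \cite{lewis} drew from the theorem of Rogers. The proportion $H_y(b)/\Lambda_y$ does not deteriorate when $\langle F\rangle$ is small, and this is the source of the linear dependence on $\Delta$.

The next lemma deals with the primes up to $7$. We measure the overlap they cause by
\[
\varepsilon_3=\Sigma(\cC_3)-(1-\Delta)
\qquad\text{and}\qquad
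\varepsilon_7=\Sigma(\cC_7\setminus\cC_3)-(\Delta-u).
\]
Both are non-negative, since a collection $\cA$ covers a set of density at most $\Sigma(\cA)$.

\begin{lemma}\label{smallprimes}
We have $u\ge\Delta/8-11\varepsilon_7$. If the minimum modulus is greater than $4$, then also $\Delta\ge1/4-3\varepsilon_3$.
\end{lemma}

For the larger primes, the idea is as follows. Subtracting $\delta$ in \eqref{distortion} amounts to disregarding $t_q$ classes at each point. We share this allowance among the different parts $n\in\cN_q$ of the moduli. By Lemma~\ref{truncation}, each share removes a definite proportion of the corresponding reciprocal sum, and we want this saving to outweigh the factor $\nu^{\omega(n)+1}$ introduced by the distortion. To make this precise, set
\[
\eta_j=\frac{35}{8}-\frac{4}{\nu^{j+1}}\qquad\text{for } j\ge0,
\]
so that
\begin{equation}\label{etaprop}
\nu^{j+1}\Big(1-\frac{\eta_j}{\Lambda_7}\Big)=\frac{32}{35}.
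\end{equation}

\begin{definition}
An \textit{allocation} for a prime $q\ge11$ is a family of functions $b_n:\cN_q\to[0,\infty)$, one for each $n\in\cN_q$, such that
\begin{equation}\label{admissible}
\EE_n\,H\big(b_n(Z_q/n)\big)\ge\eta_{\omega(n)}.
\end{equation}
We let $E_q$ be the infimum, over all allocations for $q$, of
\[
w_q\,\EE\bigg(\sum_{n\mid Z_q}b_n(Z_q/n)-t_q\bigg)_{\!+}.
\]
\end{definition}

The numbers $E_q$ measure the amount by which the shares overrun the allowance. They do not depend on $\cC$.

\begin{lemma}\label{error}
We have $\sum_{q\ge11}E_q<1/80$.
\end{lemma}

Assuming the lemmas, we first show that
\begin{equation}\label{largeprimes}
\Sigma(\cC\setminus\cC_7)\ge1.08\,u.
\end{equation}
Fix a prime $q\in[11,r]$ and an allocation for it. Let $\cC^{(q)}$ be the set of classes in $\cC$ whose modulus has largest prime factor $q$. Such a modulus is uniquely of the form $snq^e$ with $s$ being $7$-smooth, $n\in\cN_q$ and $e\ge1$. For fixed $e$, let $G_e$ be the number of classes $a\pmod{snq^e}$ in $\cC^{(q)}$ with $x\equiv a\pmod{sn}$. For fixed $n$ and $e$, let $F_{n,e}(x_0)$ be the number of classes $a\pmod{snq^e}$ in $\cC^{(q)}$ with $x_0\equiv a\pmod s$. Then
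\begin{equation}\label{mass}
\Sigma(\cC^{(q)})=\sum_{e\ge1}\sum_{n\in\cN_q}\frac{\langle F_{n,e}\rangle}{nq^e}.
\end{equation}
As $\alpha_q\le\sum_{e\ge1}G_e/q^e$ and $\delta=\sum_{e\ge1}t_q/q^e$, we have
\begin{equation}\label{levels}
(\alpha_q-\delta)_+\le\sum_{e\ge1}\frac{(G_e-t_q)_+}{q^e}.
\end{equation}

Once $x_0$ is fixed, Lemma~\ref{comparison} applies to the coordinates $x_p$ with $11\le p<q$. Writing $T=\EE\big(\sum_{n\mid Z_q}b_n(Z_q/n)-t_q\big)_+$, we obtain
\[
\EE\big[(G_e-t_q)_+\,\big|\,x_0\big]
\le\EE\bigg(\sum_{n\mid Z_q}F_{n,e}(x_0)-t_q\bigg)_{\!+}
\le T+\EE\sum_{n\mid Z_q}\big(F_{n,e}(x_0)-b_n(Z_q/n)\big)_+,
\]
where the last two expectations are over $Z_q$ alone. The moduli $s$ that occur in $F_{n,e}$ are distinct. So Lemma~\ref{truncation} gives $\langle(F_{n,e}-b)_+\rangle\le(1-H(b)/\Lambda_7)\langle F_{n,e}\rangle$ for all $b\ge0$. We multiply the last display by $\one_U(x_0)$ and average over $x_0$, keeping the indicator only on the term $T$. From \eqref{divprob}, \eqref{admissible} and \eqref{etaprop}, we deduce
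\begin{align*}
\nu\,\EE\big[\one_U(x_0)(G_e-t_q)_+\big]
&\le\nu uT+\sum_{n\in\cN_q}\frac{\nu^{\omega(n)+1}}{n}\Big(1-\frac{\eta_{\omega(n)}}{\Lambda_7}\Big)\langle F_{n,e}\rangle\\
&=\nu uT+\frac{32}{35}\sum_{n\in\cN_q}\frac{\langle F_{n,e}\rangle}{n}.
\end{align*}
Now divide by $q^e$, sum over $e$, and take the infimum over allocations. By \eqref{mass} and \eqref{levels}, the term for $q$ in \eqref{distortion} is at most $uE_q+(32/35)\Sigma(\cC^{(q)})$. Lemma~\ref{error} therefore gives
\[
u\le\frac{u}{80}+\frac{32}{35}\,\Sigma(\cC\setminus\cC_7).
\]
Since $(35/32)(79/80)=553/512>1.08$, this proves \eqref{largeprimes}.

Combining \eqref{largeprimes} with Lemma~\ref{smallprimes}, we find that
\begin{equation}\label{mainineq}
\Sigma(\cC\setminus\cC_3)\ge\Delta+\varepsilon_7+0.08\,u
\ge\Delta+\varepsilon_7+\frac{\Delta}{100}-0.88\,\varepsilon_7\ge\frac{101}{100}\,\Delta.
\end{equation}
Also, $\Sigma(\cC)=1+\varepsilon_3+\Sigma(\cC\setminus\cC_3)-\Delta$. By \eqref{mainineq}, the difference $\Sigma(\cC\setminus\cC_3)-\Delta$ is at least $\Delta/100$ and at least $\Sigma(\cC\setminus\cC_3)/101$. This proves Theorem~\ref{thmtwo}. If the minimum modulus is greater than $4$, then the second part of Lemma~\ref{smallprimes} gives
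\[
\Sigma(\cC)\ge1+\varepsilon_3+\frac{1}{100}\Big(\frac14-3\varepsilon_3\Big)\ge1+\frac1{400},
\]
which is Theorem~\ref{thmone}.

\section{A proof of Lemma~\ref{truncation}}\label{sectrunc}

Let $\mathcal M$ be the set of moduli. Let $K$ be a common multiple of them whose prime factors are exactly the primes up to $y$. We apply Lemma~\ref{comparison} with $c=1$ and $x$ uniform modulo $K$. In this case $\PP(Z=z)=1/(\Lambda_yz)$ for every $y$-smooth $z$. Let $F^*(z)$ be the number of $m\in\mathcal M$ dividing $z$. Then $\EE F^*(Z)=\sum_{m\in\mathcal M}1/m=\langle F\rangle$. As $\min\{F,b\}=F-(F-b)_+$, Lemma~\ref{comparison} shows that
\[
\langle\min\{F,b\}\rangle\ge\EE\min\{F^*(Z),b\}.
\]
Let $\theta$ attain the maximum in \eqref{Hmax}. For a given $z$, the quotients $z/m$ with $m\in\mathcal M$ are distinct, so
\[
\min\{F^*(z),b\}\ge\sum_{m\in\mathcal M,\ m\mid z}\theta(z/m).
\]
Taking expectations and writing $z=ms$, we conclude that
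\[
\EE\min\{F^*(Z),b\}\ge\sum_{m\in\mathcal M}\sum_s\frac{\theta(s)}{\Lambda_y\,ms}=\frac{H_y(b)}{\Lambda_y}\,\langle F\rangle.
\]

\section{A proof of Lemma~\ref{smallprimes}}\label{secsmall}

Both parts rest on one observation. Let $\cA$ be a finite list of classes covering a set of density $c$. Suppose $\cA$ has two disjoint sublists with reciprocal sums $X\le1/4$ and $Y\le1/4$, and that every modulus in the first is coprime to every modulus in the second. By the Chinese Remainder Theorem, the two sublists together leave uncovered a set of density at least $(1-X)(1-Y)$. Hence $c\le\Sigma(\cA)-XY$. Since $(1-4X)(1-4Y)\ge0$, we obtain
\begin{equation}\label{coprime}
X+Y\le\frac14+4XY\le\frac14+4\big(\Sigma(\cA)-c\big).
\end{equation}

Suppose the minimum modulus is greater than $4$. Among the moduli of $\cC_3$, the powers of $2$ have reciprocal sum at most $1/4$, the powers of $3$ at most $1/6$, and the multiples of $6$ at most $1/2$. So \eqref{coprime} gives
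\[
1-\Delta+\varepsilon_3=\Sigma(\cC_3)\le\frac34+4\varepsilon_3,
\]
which is the second assertion.

For the first assertion, write each modulus of $\cC_7\setminus\cC_3$ as $sn$, where $s$ is $3$-smooth and $n=5^i7^j>1$. Let $z$ be a residue modulo the $3$-smooth part of $L$. Form a list $\cA(z)$ by including $a\pmod n$ for each class $a\pmod{sn}$ of $\cC_7\setminus\cC_3$ with $z\equiv a\pmod s$. Let $F_n(z)$ be the number of entries with modulus $n$, and let $c(z)$ be the density covered by $\cA(z)$. Set
\[
\psi(z)=\begin{cases}\Sigma(\cA(z))&\text{if $z$ is covered by $\cC_3$},\\
\Sigma(\cA(z))-c(z)&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad
\tau(z)=\sum_n\frac{\min\{F_n(z),1\}}{n}.
\]
Then $\langle\psi\rangle=\Sigma(\cC_7\setminus\cC_3)-(\Delta-u)=\varepsilon_7$.

If $z$ is covered by $\cC_3$, then $\tau(z)\le\psi(z)$. If not, select one entry of $\cA(z)$ for each modulus that occurs. The selected powers of $5$ have reciprocal sum at most $1/4$, the powers of $7$ at most $1/6$, and the multiples of $35$ at most $1/24$. So \eqref{coprime} gives $\tau(z)\le7/24+4\psi(z)$. It follows that $\langle\tau\rangle\le7\Delta/24+4\varepsilon_7$. Applying Lemma~\ref{truncation} to each $F_n$ with $y=3$ and $b=1$, we get
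\[
\Delta-u+\varepsilon_7=\Sigma(\cC_7\setminus\cC_3)=\sum_n\frac{\langle F_n\rangle}{n}\le3\langle\tau\rangle\le\frac78\,\Delta+12\,\varepsilon_7,
\]
and the lemma follows.

\section{A proof of Lemma~\ref{error}}\label{secerror}

We begin with two facts about $H$. First,
\begin{equation}\label{Hsmall}
H(b)=b\quad\text{for }0\le b\le1,\qquad H(b)\ge\sqrt b\quad\text{for }1\le b\le4.
\end{equation}
Indeed, on $[1,2]$, $[2,3]$ and $[3,4]$, the value of $H(b)$ is $1/2+b/2$, $5/6+b/3$ and $13/12+b/4$, respectively, and the arithmetic-geometric mean inequality applies. Second,
\begin{equation}\label{Hlarge}
H\big((5/4)^j\big)\ge\eta_j\qquad\text{for all } j\ge0.
\end{equation}
For $j\le8$ this is checked directly. For $9\le j\le22$, it follows from $H(6)=2.45>\eta_{10}$, $H(10)>2.92>\eta_{14}$ and $H(20)>3.48>\eta_{22}$. For the remaining $j$, let $b>0$ and let $v$ be the reciprocal of the $\lceil b\rceil$th $7$-smooth number. Summing over the $7$-smooth $s$, we have
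\[
\Lambda_7-H(b)=\sum_s\min\Big\{\frac1s,v\Big\}-bv
\le\sqrt v\prod_{p\le7}\big(1-p^{-1/2}\big)^{-1}-bv\le23.5\sqrt v-bv\le\frac{139}{b}.
\]
As $139(4/5)^j\le4(15/16)^{j+1}$ for $j\ge23$, we obtain \eqref{Hlarge}.

Let $h$ be the piecewise linear interpolation of the harmonic numbers, with $h(0)=0$. For $q\ge11$, define
\[
g_q=h(t_q)\prod_{11\le p<q}\Big(1-\frac\nu p\Big),\qquad
\rho_q=1-\prod_{11\le p<q}\Big(1-\frac1p\Big)\sum_{\substack{1\le d<t_q+1\\ \gcd(d,210)=1}}\frac1d,
\]
and let $\sigma_j(q)$ be the coefficient of $z^j$ in $\prod_{11\le p<q}(1+w_pz)$. For real $g$ and $\rho>0$, set
\[
\kappa_j(g,\rho)=\begin{cases}
0&\text{if }\eta_j\le g,\\
\max\{\eta_j-g,\ (\eta_j-g)^2/\rho\}&\text{if }g<\eta_j\le g+2\rho,\\
(5/4)^j&\text{if }\eta_j>g+2\rho.
\end{cases}
\]

\begin{lemma}\label{firstmoment}
If $g\le g_q$ and $0<\rho\le\rho_q$, then $E_q\le w_q\sum_{j\ge0}\sigma_j(q)\,\kappa_j(g,\rho)$.
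\end{lemma}

\begin{proof}
For an integer $m\ge1$, let $\phi(m)=\min\{1,(t_q+1-m)_+\}$. Then $\sum_m\phi(m)=t_q$ and $\sum_m\phi(m)/m=h(t_q)$. Each $m$ with $\phi(m)>0$ is less than $q$, so it is uniquely a product $sd$ with $s$ being $7$-smooth and $d\in\cN_q$. Define
\[
b^*(d)=\sum_{s\ 7\text{-smooth}}\phi(sd)\qquad\text{for }d\in\cN_q.
\]
Then $\sum_{n\mid Z_q}b^*(Z_q/n)\le t_q$ for every value of $Z_q$. Write $D=Z_q/n$, and call $\EE_n(b_n(D)-b^*(D))_+$ the \textit{cost} of $b_n$. By \eqref{divprob}, every allocation satisfies
\begin{equation}\label{cost}
E_q\le w_q\sum_{n\in\cN_q}\frac{\nu^{\omega(n)}}{n}\,\EE_n\big(b_n(D)-b^*(D)\big)_+.
\end{equation}
The sum of $\nu^{\omega(n)}/n$ over the $n\in\cN_q$ with $\omega(n)=j$ is $\sigma_j(q)$. So it suffices to find, for each such $n$, a function $b_n$ that satisfies \eqref{admissible} and has cost at most $\kappa_j(g,\rho)$.

Under $\PP_n$, the exponents of the primes in $D$ are independent. For $e\ge1$, the exponent of $p$ is at least $e$ with probability $1/p^e$ if $p\mid n$, and with probability $\nu/p^e$ otherwise. In both cases it takes each value $e\ge0$ with probability at least $(1-\nu/p)/p^e$. Together with \eqref{Hmax}, this gives
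\[
\EE_n H(b^*(D))\ge\prod_{11\le p<q}\Big(1-\frac\nu p\Big)\sum_{d\in\cN_q}\frac1d\sum_s\frac{\phi(sd)}{s}=g_q\ge g.
\]
Also, $D$ stochastically dominates the random integer of Lemma~\ref{comparison} formed from the same primes with $c=1$. Hence $\rho'=\PP_n(D\ge t_q+1)$ satisfies $\rho'\ge\rho_q\ge\rho$.

If $\eta_j\le g$, take $b_n=b^*$. If $\eta_j>g+2\rho$, take $b_n$ to be the constant $(5/4)^j$, which is permitted by \eqref{Hlarge}. In the remaining case, set $\xi=(\eta_j-g)/\rho'\in(0,2]$. Take $b_n(d)=b^*(d)$ for $d<t_q+1$, and $b_n(d)=\max\{\xi,\xi^2\}$ for $d\ge t_q+1$. Since $b^*$ vanishes on the latter range, \eqref{Hsmall} gives $\EE_nH(b_n(D))\ge g+\rho'\xi=\eta_j$. The cost is $\rho'\max\{\xi,\xi^2\}\le\kappa_j(g,\rho)$.
\end{proof}

We now sum over three ranges of $q$. Apart from the value $\pi(10^6)=78498$ and estimates of J.~B.~Rosser and L.~Schoenfeld \cite{rs}, the calculations involve only the primes below $300$.

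\medskip
\noindent\textit{The primes $11\le q\le47$.}
For $q=11$, we have $\cN_q=\{1\}$, and the choice $b_1=t_{11}=5/8=\eta_0$ shows that $E_{11}=0$. For $q=13$, we have $g_{13}>\eta_0$, so we may take $b_1=b^*$. For the other $n$, which are powers of $11$, we take the constant $b_n=\eta_1=55/64$. Here $b^*(1)=3/4$ and $\PP_n(D=1)=10/11$, so \eqref{cost} gives
\[
E_{13}\le w_{13}w_{11}\Big(\frac{55}{64}-\frac34\cdot\frac{10}{11}\Big)<0.0017.
\]
For the other primes, we apply Lemma~\ref{firstmoment} with the following values $g\le g_q$ and $\rho\le\rho_q$.
\[
\begin{array}{c|ccccccccc}
q&17&19&23&29&31&37&41&43&47\\ \hline
g&0.828&0.825&0.870&0.961&0.968&1.029&1.052&1.050&1.074\\
\rho&0.160&0.210&0.251&0.284&0.308&0.331&0.349&0.365&0.379\\
10^5E_q\le&66&102&46&31&35&20&15&18&11
\end{array}
\]
Adding, we obtain
\begin{equation}\label{rangeone}
\sum_{11\le q\le47}E_q\le0.00514.
\end{equation}

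\medskip
\noindent\textit{The primes $47<q\le10^6$.}
With $\gamma$ denoting Euler's constant, \cite[Theorems 7 and 8]{rs} state that
\begin{align}
\prod_{p\le y}\Big(1-\frac1p\Big)&<\frac{e^{-\gamma}}{\log y}\Big(1+\frac1{2\log^2y}\Big)&&\text{for }y>1,\label{rsone}\\
\prod_{p\le y}\frac{p}{p-1}&<e^\gamma\Big(\log y+\frac1{2\log y}\Big)&&\text{for }y\ge286.\label{rstwo}
\end{align}

We first check that $\rho_q\ge0.37$. For $53\le q<163$, the sum in the definition of $\rho_q$ equals $1$, so $\rho_q\ge\rho_{53}>0.39$. Suppose $q\ge163$. The $i$th integer greater than $1$ and coprime to $210$ is at least $4i+3$. This holds by inspection for $i\le48$, and then by periodicity for all $i$. By convexity, $4/(4i+3)\le\int_{4i+1}^{4i+5}dy/y$. So the sum in the definition of $\rho_q$ is at most
\[
1+\frac14\log\frac{t_q+3}{5}=1+\frac14\log\frac{q+47}{80}\le\frac14\log(q-1).
\]
Now \eqref{rsone} gives
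\[
1-\rho_q\le\frac{35}{32}\,e^{-\gamma}\Big(1+\frac1{2\log^2162}\Big)<0.63.
\]

Next we bound $g_q$ and the sums $W(y)=\sum_{47<p\le y}w_p$. Direct calculation gives
\[
\prod_{p\le283}\frac p{p-1}>5.741\,e^\gamma,\qquad
\prod_{11\le p\le283}\Big(1-\frac\nu p\Big)>0.4038,\qquad W(283)<0.3747.
\]
By \eqref{rstwo}, for $y\ge286$ we have
\[
\prod_{283<p\le y}\frac p{p-1}\le R(y),\qquad\text{where } R(y)=\frac1{5.741}\Big(\log y+\frac1{2\log y}\Big).
\]
For $p\ge293$, we have $1-\nu/p\ge(1-1/p)^{1.067}$ and $w_p\le1.069\log(p/(p-1))$. Also $h(t)\ge\log t+\gamma$, because $h(t)-\log t$ decreases to $\gamma$. Therefore,
\begin{align}
g_q&\ge0.4038\,R(q-1)^{-1.067}\big(\log(q-1)-2.1954\big)&&\text{for }q\ge293,\label{gbound}\\
W(y)&\le0.3747+1.069\log R(y)&&\text{for }y\ge286.\label{Wbound}
\end{align}
The right-hand side of \eqref{gbound} exceeds $1.399$ at $q=293$. It increases for $293\le q\le10^6$, since its logarithmic derivative with respect to $\ell=\log(q-1)$ is at least $1/(\ell-2.1954)-1.067/\ell>0$ there.

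Set $y_0=47$ and $W_0=0$, and consider the following table, whose last row is explained below.
\[
\begin{array}{c|ccccccccc}
i&1&2&3&4&5&6&7&8&9\\ \hline
y_i&89&113&211&550&2000&5000&20000&10^5&10^6\\
W_i&0.142&0.204&0.316&0.490&0.684&0.804&0.964&1.123&1.317\\
\Gamma_i&1.111&1.247&1.294&1.387&1.482&1.603&1.663&1.730&1.783\\
10^5I_i\le&99&27&37&75&64&37&41&55&90
\end{array}
\]
For each $i$, we have
\begin{equation}\label{tablefacts}
W(y_i)\le W_i\qquad\text{and}\qquad g_q\ge\Gamma_i\quad\text{for } y_{i-1}<q\le10^6.
\end{equation}
This follows from \eqref{gbound}, \eqref{Wbound} and direct evaluation for the primes up to $283$. For $i=1,2,3,4$, the least values of $g_q$ in \eqref{tablefacts} occur at $q=53$, $103$, $127$ and $229$, respectively.

Let $f_j(v)$ be the coefficient of $z^j$ in $e^{vz}\prod_{11\le p\le47}(1+w_pz)$. For reference, the coefficients of $z,z^2,\dots,z^7$ in the product over $p$, rounded up, are
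\[
0.5485,\quad 0.13289,\quad 0.018787,\quad 0.0017236,\quad 1.0785\cdot10^{-4},\quad 4.702\cdot10^{-6},\quad 1.43\cdot10^{-7}.
\]
We have $f_{j+1}'=f_j$, and $\sigma_j(q)\le f_j(v)$ whenever $v\ge W(q-1)$. Let $47<q\le10^6$, let $v$ lie in the interval $(W(q-1),W(q)]$ of length $w_q$, and choose $i$ with $W_{i-1}<v\le W_i$. Then $W(q)>W(y_{i-1})$, so $q>y_{i-1}$. By \eqref{tablefacts} and Lemma~\ref{firstmoment},
\[
\frac{E_q}{w_q}\le\sum_{j\ge0}\kappa_j(\Gamma_i,0.37)\,f_j(v).
\]
Integrating over $v$ and summing over $q$, we deduce that
\[
\sum_{47<q\le10^6}E_q\le\sum_{i=1}^9I_i,\qquad\text{where }
I_i=\sum_{j\ge0}\kappa_j(\Gamma_i,0.37)\big(f_{j+1}(W_i)-f_{j+1}(W_{i-1})\big).
\]
Since $f_j(W_9)\le1.87^j/j!$, the terms with $j\ge15$ contribute less than $10^{-7}$ to each $I_i$. Evaluating the other terms gives the last row of the table. For example, the terms of $10^5I_9$ vanish for $j\le5$, are approximately $32.9$, $35.2$, $12.7$, $4.3$, $1.1$ and $1.9$ for $j=6,\dots,11$, and total less than $0.5$ for $j\ge12$. Thus,
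\begin{equation}\label{rangetwo}
\sum_{47<q\le10^6}E_q\le0.00525.
\end{equation}

\medskip
\noindent\textit{The primes $q>10^6$.}
Here we take each $b_n$ to be the constant $(5/4)^{\omega(n)}$, which gives an allocation by \eqref{Hlarge}. If $V_p$ is the exponent of $p$ in $Z_q$, then $\sum_{n\mid Z_q}b_n=\prod_p(1+5V_p/4)$. From $\EE V_p=w_p$ and $\EE V_p^2=w_p(p+1)/(p-1)$, we get
\[
\EE\Big(1+\frac54V_p\Big)^2=1+\frac{65}{16}w_p+\frac{375}{128}w_p^2\le\exp\Big(\frac{65}{16}w_p\Big).
\]
The inequality $(y-t_q)_+\le y^2/(4t_q)$ now yields
\[
E_q\le\frac{64}{15(q-1)^2}\exp\bigg(\frac{65}{16}\sum_{11\le p<q}w_p\bigg).
\]
The primes $p\le10^6$ contribute a factor of at most $\exp\big((65/16)(0.5485+1.317)\big)<1960$ to the exponential. Let $p_i$ be the $i$th prime and $N=\pi(10^6)=78498$. By \cite[Theorem~3]{rs}, we have $p_i>i(\log i+\log\log i-3/2)$ for $i\ge2$, so $p_i-1\ge12i$ for $i>N$. Hence, when $q=p_i$, the primes $p>10^6$ contribute a factor of at most $(i/N)^{13/36}$. Therefore,
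\begin{equation}\label{rangethree}
\sum_{q>10^6}E_q\le\frac{64\cdot1960}{15\cdot144}\sum_{i>N}\frac{(i/N)^{13/36}}{i^2}
\le\frac{64\cdot1960}{15\cdot144}\cdot\frac{36}{23N}<0.0012.
\end{equation}

The bounds \eqref{rangeone}, \eqref{rangetwo} and \eqref{rangethree} add up to $0.01159<1/80$, which proves Lemma~\ref{error}.

\section{A proof of Theorem~\ref{thmthree}}\label{secexample}

We use a standard device, described for instance in \cite{bw}. A condition on the last non-zero digit in base $p$ is expressed by classes modulo the powers of $p$, and the small set left over is covered with the help of an extra prime.

Fix $k\ge2$ and a large integer $M$. For an odd prime $p$ and $1\le a<p$, and for $i\ge0$, define
\begin{gather*}
[a]_p=\{ap^{e-1}\ (\mathrm{mod}\ p^e):1\le e\le M\},\\
\cD_i=\{0\ (\mathrm{mod}\ 2^i)\},\qquad
\cD_i^*=\{2^{e-1}\ (\mathrm{mod}\ 2^e):i<e\le M\}.
\end{gather*}
Then $\Sigma([a]_p)<1/(p-1)$ and $\Sigma(\cD_i^*)<\Sigma(\cD_i)=2^{-i}$. The product of families whose moduli involve different primes will mean the family of all intersections of one class from each. The function $\Sigma$ is multiplicative on such products. Call an integer \textit{ordinary} if it is not divisible by $p^M$ for any $p\le13$. For each odd $p\le13$, an ordinary integer is covered by $[a]_p$ for exactly one $a$, which we call its digit at $p$.

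Each of the six families
\begin{align*}
\cA_1&=\cD_k,&\cA_2&=\cD_k^*,&\cA_3&=\cD_k[1]_3\cup\cD_k^*[2]_3,\\
\cA_4&=\cD_{k-1},&\cA_5&=\cD_{k-1}[1]_3\cup\cD_{k-2}[2]_3,&\cA_6&=\cD_{k-2}
\end{align*}
covers the ordinary multiples of $2^k$. Their moduli are $3$-smooth, and no modulus occurs twice among them. The numbers $2^k\Sigma(\cA_i)$ are at most $1,1,1,2,3,4$, respectively. Let $\mathcal B$ be the union of the following families.
\[
\begin{array}{l|c|c}
\text{families}&\text{range}&\text{bound for }2^k\Sigma\\ \hline
\cA_i\,[i]_5&1\le i\le3&3/4\\
\cA_i\,[4]_5\,[i]_7&1\le i\le5&8/24\\
\cA_i\,[4]_5\,[6]_7\,[i]_{11}&1\le i\le6&12/240\\
\cA_i\,[6]_7\,[6+i]_{11}&1\le i\le3&3/60\\
\cA_i\,[4]_5\,[6]_7\,[10]_{11}\,[i]_{13}&1\le i\le6&12/2880\\
\cA_i\,[6]_7\,[10]_{11}\,[6+i]_{13}&1\le i\le3&3/720\\
\cA_i\,[4]_5\,[10]_{11}\,[9+i]_{13}&1\le i\le3&3/480
\end{array}
\]
Different rows involve different sets of primes $\ge5$, so the moduli of $\mathcal B$ are distinct. None of them is $3$-smooth, and all are at least $20$. Reading the digits at $5$, $7$, $11$ and $13$ in turn, we see that $\mathcal B$ covers every ordinary multiple of $2^k$. Adding the last column gives $\Sigma(\mathcal B)\le(115/96)\,2^{-k}$.

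For the first assertion, we adjoin the classes $2^{e-1}\pmod{2^e}$ with $1\le e\le k$. They cover exactly the integers not divisible by $2^k$, and their reciprocal sum is $1-2^{-k}$. For the second assertion, we take $k=2$ and adjoin instead
\[
2+\cD_2^*,\qquad(1+\cD_1)[1]_3,\qquad(1+\cD_1^*)[2]_3,
\]
where $a+\cD$ denotes the translate of $\cD$ by $a$. These classes have distinct $3$-smooth moduli, the least of which is $6$, and their reciprocal sum is less than $3/4$. In either case the total reciprocal sum is at most $1+(19/96)\,2^{-k}$. Every integer still uncovered lies in one of eight classes, namely $0\pmod{p^M}$ for $p\le13$, $1\pmod{2^M}$ and $2\pmod{2^M}$.

Assign to these eight classes eight different primes greater than $13$, independently of $M$. If $q$ is assigned to $a\pmod{p^M}$, we cover that class by the $q$ classes
\[
x\equiv a\pmod{p^{M-i}},\quad x\equiv i\pmod q,\qquad\text{for }0\le i<q.
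\]
Their moduli are new, distinct and not $3$-smooth, and their reciprocal sum tends to $0$ as $M\to\infty$. Since $19/96<1/5$, both assertions follow on taking $M$ large.

\section{Concluding remarks}

Let $\mu$ be the infimum of $\Sigma(\cC)$ over the distinct covering systems with minimum modulus greater than $4$. We have shown that
\[
1+\frac1{400}\le\mu\le1+\frac{19}{384},
\]
and the exact value remains open. If $\mathcal B$ is replaced in Section~\ref{secexample} by the union of the four families $\cA_i[i]_5$ with $i\le4$, one obtains the simpler bound $17/16$. This would be a natural guess for $\mu$, but Theorem~\ref{thmthree} shows that it is too large, because the primes beyond $5$ can be used to lower the sum.

It is essential in Theorems~\ref{thmone} and \ref{thmtwo} that every integer is covered. A construction in \cite{bbmst} gives finite systems with distinct and arbitrarily large moduli, reciprocal sum less than $1$, and an uncovered set of arbitrarily small density. In our argument, the covering hypothesis is used only in \eqref{distortion}, where the distorted measure may be concentrated on a set of very small density.

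\end{document}
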